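\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
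\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Albanese varieties and the congruence relation]
{Albanese varieties of unitary Shimura varieties and the congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of Yifeng Liu's description of the Albanese variety of a unitary Shimura variety by CM abelian varieties and Weil representations. The congruence relation and purity determine the Satake parameters of a one-form at split primes, and the doubling integral then shows that the form is a theta series. The proof covers every rank $n\geq 2$, compact or not. It uses neither the endoscopic classification nor a reduction to Shimura curves.
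\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Albanese varieties and Weil representations}

We start with the objects that enter the theorem. Let $E/F$ be a CM extension, with involution $\tc$ and quadratic character $\mu_{E/F}$. Fix an incoherent hermitian space $\bV$ over $\bA_E$ that is totally positive definite of rank $n\geq2$. For a sufficiently small open compact subgroup $K\subseteq\rU(\bV)(\bA_F^\infty)$, write $Y_K$ for the Shimura variety of $\bV$ over $E$, $X_K$ for its smooth toroidal compactification, and $A_K$ for the Albanese variety of $X_K$.

A unitary automorphic character $\mu$ of $\bA_E^\times$ has \emph{weight one} if $\mu_\infty(x)=\prod_{\sigma\in\Phi_\mu}|\sigma(x)|/\sigma(x)$ for some CM type $\Phi_\mu$. Then $\mu^\alg\coloneqq\mu|\;|_E^{-1/2}$ is algebraic, and its values on finite id\`eles generate a number field $M_\mu\subseteq\dC$. Suppose that $\mu$ is also \emph{conjugate symplectic}, meaning that its restriction to $\bA_F^\times$ is $\mu_{E/F}$. Let $A_\mu$ be the abelian variety over $E$, unique up to isogeny, that has complex multiplication by $M_\mu$ and CM character $\mu^\alg$. Put
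\[
\Omega(\mu)\coloneqq\varinjlim_K\Hom_E(A_K,A_\mu)_\dQ.
\]

Let $E^-$ be the set of $e\in E^\times$ with $e^\tc=-e$. Consider the collection $\varepsilon=(e\Nm E_v^\times)_{v\nmid\infty}$ defined by such an element. We call $\varepsilon$ \emph{$\mu$-admissible} if $e$ can be chosen with $\IM\sigma(e)<0$ for all $\sigma\in\Phi_\mu$. For a character $\chi$ of $E^1\backslash(\bA_E^\infty)^1$, where the superscript $1$ means norm one, there is a Weil representation $\omega(\mu,\varepsilon,\chi)$ of $\rU(\bV)(\bA_F^\infty)$ with central character $\chi$; see Subsection \ref{ss:weil}. It is irreducible or zero.

When $n=2$, an irreducible constituent of $\varinjlim_K\rH^1(X_K(\dC),\dC)$ is \emph{endoscopic} if it occurs in only one of the two Hodge summands, and $A_K^{\mathrm{end}}$ is the isogeny factor of $A_K$ cut out by these constituents. The existence of this factor will come out of the proof.

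Our goal is the following result of Liu \cite[Theorem~1.1]{Liu}, on which his construction of Fourier--Jacobi cycles is based. We state it in the precise form of \cite[Theorem~4.18 and Corollary~4.20]{Liu}.

\begin{theorem}[Subsection \ref{ss:proof}]\label{th:main}
For every conjugate symplectic character $\mu$ of weight one, there is an isomorphism of $\dC[\rU(\bV)(\bA_F^\infty)]$-modules
\begin{equation}\label{eq:main}
\Omega(\mu)\otimes_{M_\mu}\dC\simeq\bigoplus_{\varepsilon}\bigoplus_\chi\omega(\mu,\varepsilon,\chi),
\end{equation}
in which $\varepsilon$ runs over the $\mu$-admissible collections. In addition:
\begin{enumerate}
\item We have $\Omega(\mu)^K=\Hom_E(A_K,A_\mu)_\dQ$.
\item The nonzero summands in \eqref{eq:main} are pairwise non-isomorphic.
\item For each $\varepsilon$, the group $\Aut(\dC/M_\mu)$ preserves $\bigoplus_\chi\omega(\mu,\varepsilon,\chi)$.
\item Put $d(\mu,K)\coloneqq\sum_{\varepsilon,\chi}\dim\omega(\mu,\varepsilon,\chi)^K$. The product $\prod_\mu A_\mu^{d(\mu,K)}$ is isogenous over $E$ to $A_K$ if $n\geq3$, and to $A_K^{\mathrm{end}}$ if $n=2$. Here $\mu$ runs over the conjugate symplectic characters of weight one, modulo the action of $\Aut(\dC)$ on the finite part of $\mu^\alg$.
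\end{enumerate}
\end{theorem}

\subsection{An approach through the congruence relation}

The proof in \cite{Liu} has three stages. First, it takes from Bergeron--Millson--M\oe glin \cite{BMM}, and thereby from the endoscopic classification, a character $\mu$ for which a twisted $L$-function of a given constituent $\pi$ of $\rH^1$ has a pole. Second, it shows that $\pi$ is a theta lift, by developing a unitary version of the theory of Ginzburg--Jiang--Soudry \cite[Appendix~B]{Liu}. Third, it computes the Galois action by restricting to Shimura curves, whose cohomology is obtained from Rogawski's classification and Carayol's integral models \cite[Appendix~D]{Liu}.

We reverse the order, and read $\mu$ off the Galois action. By the congruence relation, an eigenvalue of Frobenius at a split prime of norm $q$ is $q^{(n-1)/2}$ times a Satake parameter of $\pi$. By purity, that parameter has absolute value $q^{-(n-2)/2}$. An unramified unitary representation of $\GL_n$ with such a parameter is a Weil representation. For $n\geq3$, this forces the Galois group to act by a character $\mu^\alg$. The split Euler factors of $L(s,\ol\pi\times\mu)$ then contain those of $\zeta_E(s-\frac{n-2}{2})$, and the trivial estimate at inert primes shows that the pole at $s=\frac n2$ is not cancelled.

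This replaces the first and third stages at once. For the second stage, the ordinary doubling integral is enough. With a section supported on the open orbit, it applies to residual forms as well as to cusp forms.

\subsection{Relation with earlier work}

For $n=3$, the description of $\rH^1$ by Weil representations goes back to Gelbart--Rogawski \cite{GR}; for the CM property of the Albanese variety, see Murty--Ramakrishnan \cite{MR}. The idea of playing purity against Tadi\'c's classification is due to Clozel \cite{Clo}, who applied it to Kottwitz's varieties. Congruence relations are known in much greater generality than we need; see \cite{Wed,Bul}. We include a proof for $\rH^1$ by the classical method of canonical lifts, as used by B\"ultel \cite{Bul}. The passage from a pole to a theta lift is the method of Kudla--Rallis \cite{KR}. The argument for $n=2$ in Proposition \ref{pr:galois} is a simple case of an idea of Boston--Lenstra--Ribet \cite{BLR}.

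For compact quotients of the two-ball, the recent preprint \cite{OAI} also combines a Hecke polynomial on the Albanese variety with purity, in order to find the CM types of given theta one-forms. Here the argument is applied to arbitrary one-forms, in order to show that they are theta series. We use nothing from \cite{OAI}.

From \cite{Liu} we keep the definitions and the use of Faltings' theorem in \eqref{eq:faltings}. The two proofs also share the basic local theory of Weil representations, the Rallis inner product formula, and the results of Tan and Ichino on Siegel Eisenstein series. These are stated where they are used.

\subsection{Structure of the article}

Section \ref{s:2} concerns one-forms and theta series. Section \ref{s:3} proves the congruence relation and derives the Satake parameters from it. Section \ref{s:4} contains the doubling argument and the proof of Theorem \ref{th:main}.

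\subsection{Notation and conventions}

\begin{itemize}
\item We view $E$ inside $\dC$ through an arbitrary embedding $\tau'$, lying above a place $\tau$ of $F$. Let $V$ be the hermitian space over $E$ that agrees with $\bV$ away from $\tau$ and has signature $(n-1,1)$ at $\tau$. The form is linear in the first variable. Put $G\coloneqq\rU(V)$ and $[G]\coloneqq G(F)\backslash G(\bA_F)$.

\item Let $\cD\subseteq\mathbb{P}(V\otimes_E\dC)$ be the open set of negative lines. Then
\[
Y_K(\dC)=G(F)\backslash\cD\times G(\bA_F^\infty)/K
\]
as a complex manifold, and $Y_K$ is the canonical model in the sense of \cite[Section~12]{Mil}. Thus the Hodge map of $z\in\cD$ sends $a\in\dC^\times$ to the element acting by $\ol a/a$ on $z$ and trivially on $z^\perp$.\footnote{Sign conventions for Shimura data vary. Ours gives the Hodge types in \cite[Lemma~D.2]{Liu}. The opposite one replaces $X_K$ by its $\tc$-conjugate, and so exchanges $\Omega(\mu)$ with $\Omega(\mu^\tc)$.}

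\item Let $K_\infty\subseteq G(F_\infty)$ be the stabilizer of a point of $\cD$, and let $\fp^+,\fp^-$ be the holomorphic and antiholomorphic tangent spaces at that point.

\item A prime $w$ of $E$ is \emph{split} if $w\neq w^\tc$. For the place $v$ of $F$ below it, we then identify $G(F_v)$ with $\GL(V_w)$. We write $q_w$ for the norm of a prime $w$, and $\mu(w)$ for the value of an unramified character at a uniformizer. Put $\mu^\tc\coloneqq\mu\circ\tc$ and $\check\chi(x)\coloneqq\chi(x/x^\tc)$, where $\chi$ is extended trivially at infinity.

\item Fix a prime $\ell$ and an isomorphism $\dC\simeq\ol\dQ_\ell$. We regard an algebraic Hecke character as a character of $\Gamma_E\coloneqq\mathrm{Gal}(\ol E/E)$, by matching uniformizers with geometric Frobenius elements $\Fr_w$. The space
\[
\rH\coloneqq\varinjlim_K\rH^1(X_K(\dC),\dC)=\varinjlim_K\rH^1(A_K(\dC),\dC)=\rH^{1,0}\oplus\rH^{0,1}
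\]
carries commuting actions of $G(\bA_F^\infty)$ and $\Gamma_E$. For an irreducible $G(\bA_F^\infty)$-constituent $\pi$ of $\rH$, put $W_\pi\coloneqq\Hom_{G(\bA_F^\infty)}(\pi,\rH)$.
\end{itemize}

\section{One-forms and theta series}\label{s:2}

This section collects the automorphic preliminaries. In Subsection \ref{ss:forms}, we express $\rH$ through automorphic forms. In Subsections \ref{ss:weil} and \ref{ss:theta}, we determine which theta series contribute to it.

\subsection{One-forms as automorphic forms}\label{ss:forms}

Let $\cA$ be the space of square-integrable automorphic forms on $[G]$ that are invariant under the center of $G(F_\infty)$. If $n=2$, we also require them to be cuspidal. This space is an orthogonal direct sum of irreducible representations.

\begin{lem}\label{le:forms}
We have $\rH^K=\rH^1(X_K(\dC),\dC)$, and
\[
\rH^{1,0}=\Hom_{K_\infty}(\fp^+,\cA^{\fp^-}),\qquad\rH^{0,1}=\Hom_{K_\infty}(\fp^-,\cA^{\fp^+}),
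\]
where $\cA^{\fp^\pm}$ is the subspace killed by $\fp^\pm$. In particular, $\rH$ is an admissible unitary representation.
\end{lem}

\begin{proof}
Holomorphic one-forms on $Y_K(\dC)$ correspond to $K_\infty$-maps from $\fp^+$ to the smooth functions on $[G]/K$ killed by $\fp^-$. This settles the compact case. For $n=2$, it is classical that the forms extending to $X_K$ are the cusp forms. It remains to see, for $n\geq3$, that a holomorphic one-form extends to $X_K$ if and only if it is square-integrable.

The boundary is a disjoint union of abelian varieties $D_j$ of dimension $n-2$ with negative normal bundles. In local coordinates with $D_j=\{u=0\}$ and $t=-\log|u|$, the invariant metric is comparable to $t^{-2}|\mathrm{d}u/u|^2+t^{-1}\sum_i|\mathrm{d}z_i|^2$; see \cite{Mok}. So the squared norm of $a\,\mathrm{d}u/u+\sum_i b_i\,\mathrm{d}z_i$ is comparable to the integral of
\[
t^{2-n}|a|^2+t^{1-n}\sum_i|b_i|^2
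\]
with respect to Lebesgue measure in $(t,\arg u,z)$. Hence forms on $X_K$ are square-integrable. Conversely, the Laurent expansion in $u$ shows that a square-integrable form has at most logarithmic poles. Its residues are constants $c_j$ with $\sum_j c_j[D_j]=0$ in cohomology. Restricting this relation to $D_j$ gives $c_j=0$.
\end{proof}

\subsection{Local Weil representations}\label{ss:weil}

Put $V^\square\coloneqq V\oplus(-V)$ and $G^\square\coloneqq\rU(V^\square)\supseteq G\times G$. Let $P\subseteq G^\square$ be the stabilizer of the diagonal $V^\Delta$, and put $\Delta(p)\coloneqq\det(p|V^\Delta)$ for $p\in P$. Let $\psi$ be the standard additive character of $F\backslash\bA_F$, which is $\exp(2\pi ix)$ at real places.

Take a conjugate symplectic $\mu$, an element $e\in E^-$, and a place $v$ of $F$. The symplectic form $\Tr_{E/F}e(\;,\;)$ on $V_v^\square$ is the commutator pairing of a Heisenberg group. The irreducible smooth representation of this group with central character $\psi_v$ has a $V_v^\Delta$-invariant functional $l$, unique up to scalar. It carries a compatible action $\omega^\square(\mu_v,e)$ of $G^\square(F_v)$, normalized by
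\begin{equation}\label{eq:splitting}
l(p\phi)=\mu_v(\Delta(p))\,|\Delta(p)|_E^{1/2}\,l(\phi),\qquad p\in P(F_v).
\end{equation}
This condition determines the action, because the conjugates of $P(F_v)$ generate $G^\square(F_v)$. The decomposition $V^\square=V\oplus(-V)$ gives
\begin{equation}\label{eq:restriction}
\omega^\square(\mu_v,e)|_{G\times G}=\omega(\mu_v,e)\boxtimes\bigl(\ol{\omega(\mu_v,e)}\otimes\mu_v\circ\det\bigr),
\end{equation}
where $\omega(\mu_v,e)$ is the Weil representation of $G(F_v)$ \cite[Section~1]{HKS}. It depends only on $e$ modulo norms. At real places we use the polynomial Fock model. Let $\omega(\mu_v,e,\chi_v)$ be its maximal quotient with central character $\chi_v$. The restricted tensor product of these over finite $v$ is $\omega(\mu,\varepsilon,\chi)$, which we also write as $\omega(\mu,e,\chi)$.

We use four standard facts.
\begin{itemize}
\item[(W1)] The representation $\omega(\mu_v,e,\chi_v)$ is irreducible or zero \cite{MVW,How}.

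\item[(W2)] If $w\mid v$ is split, then $\omega(\mu_v,e)$ is the unitary action on Schwartz functions on $V_w$, twisted by $\mu_w\circ\det$. Hence $\omega(\mu_v,e,\chi_v)$ is unitarily induced from the character $(\mu_w\circ\det)\boxtimes\check\chi_w\mu_w^{1-n}$ of $\GL_{n-1}\times\GL_1$.

\item[(W3)] If $v$ is finite and $\omega(\mu_v,e,\chi_v)\simeq\omega(\mu_v,e',\chi_v)\neq0$, then $e/e'$ is a norm at $v$. This is theta dichotomy \cite[Theorem~1.10]{SZ}.

\item[(W4)] Suppose that $\mu$ has weight one and that $\sigma\in\Phi_\mu$ lies above $v$. Decompose $V\otimes_{E,\sigma}\dC=V^+\oplus V^-$ into positive and negative parts. As a representation of $\rU(V^+)\times\rU(V^-)$, the Fock model is \cite{KK}
\[
\begin{cases}
\Sym(V^+\oplus(V^-)^*)\otimes(\det V^-)^{-1}&\text{if }\IM\sigma(e)<0,\\
\Sym((V^+)^*\oplus V^-)\otimes(\det V^+)^{-1}&\text{if }\IM\sigma(e)>0.
\end{cases}
\]
\end{itemize}

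For the rest of this section, $\mu$ is conjugate symplectic of weight one. Put $\omega_\infty(\mu,e)\coloneqq\bigotimes_{v\mid\infty}\omega(\mu_v,e,1)$.

\begin{lem}\label{le:arch}
The representation $\omega_\infty(\mu,e)$ has the following properties.
\begin{enumerate}
\item It is nonzero if and only if $\IM\sigma(e)<0$ for all $\sigma\in\Phi_\mu$ not above $\tau$.
\item The multiplicities of $\fp^+$ and $\fp^-$ in it add up to at most one.
\item Suppose that it is nonzero and that $\tau'\in\Phi_\mu$. Then it contains $\fp^+$ if and only if $\IM\tau'(e)<0$, and in that case this $K_\infty$-type is killed by $\fp^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Take invariants of the center in (W4). At $v\neq\tau$ we have $V^-=0$, and the two cases give the trivial representation and zero. At $\tau$, put $\fp\coloneqq\Hom(V^-,V^+)$; this is $\fp^+$ if $\tau'\in\Phi_\mu$, and $\fp^-$ otherwise. The two cases give
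\[
\bigoplus_{k\geq1}\Sym^k\fp,\qquad\qquad\bigoplus_{k\geq0}\Sym^k\fp^*\otimes\det\fp^*.
\]
The summands are irreducible. The circle $\rU(V^-)$ acts on them with weights $-k$ and $k+n-1$, respectively, whereas it acts on $\fp$ and $\fp^*$ with weights $-1$ and $1$. Comparing weights gives (2) and (3).
\end{proof}

The next lemma is needed only for Theorem \ref{th:main}(3).

\begin{lem}\label{le:rational}
For finite $v$ and $\sigma\in\Aut(\dC/M_\mu)$, the $\sigma$-conjugate of $\omega(\mu_v,e)$ is isomorphic to $\omega(\mu_v,e)$.
\end{lem}

\begin{proof}
Write $\sigma(\psi_v(x))=\psi_v(ux)$, with $u$ a unit. Since $\sigma$ fixes the character in \eqref{eq:splitting}, the conjugate is $\omega(\mu_v,ue)$. So we need $\eta(u)=1$, where $\eta\coloneqq\mu_{E/F,v}$. We may assume that $\eta$ is ramified, with conductor exponent $f$. Its Gauss sum $\mathfrak g$ satisfies $\sigma(\mathfrak g)=\eta(u)\mathfrak g$ and $\mathfrak g^2=\eta(-1)q_v^f$. On the other hand, $e^2=-\Nm e$ gives
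\[
\mu_v^\alg(e)^2=\eta(-1)q_v^{\mathrm{ord}_v(e^2)}.
\]
The discriminant of $E_v/F_v$ has valuation $f$ and equals $e^2$ up to a square. Thus $\mathrm{ord}_v(e^2)\equiv f\pmod 2$, and $\mathfrak g\in\dQ^\times\mu_v^\alg(e)\subseteq M_\mu$. Therefore $\eta(u)=1$.
\end{proof}

\subsection{Theta series}\label{ss:theta}

Each $\phi\in\bigotimes'_v\omega(\mu_v,e)$ defines a theta series $\theta_\phi$ on $[G]$. Let $\Theta(\mu,e,\chi)$ be the space of the functions
\[
\theta_\phi^\chi(g)\coloneqq\int_{E^1\backslash\bA_E^1}\theta_\phi(ag)\chi(a)^{-1}\rd a.
\]
It depends only on the class of $e$ modulo $\Nm E^\times$.

\begin{lem}\label{le:theta}
We have the following.
\begin{enumerate}
\item The space $\Theta(\mu,e,\chi)$ lies in $\cA$ and is isomorphic to $\omega_\infty(\mu,e)\otimes\omega(\mu,e,\chi)$.
\item If $\Theta(\mu,e,\chi)$ and $\Theta(\mu,e',\chi')$ are nonzero and have isomorphic finite parts, then $\chi=\chi'$ and $e/e'\in\Nm E^\times$.
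\end{enumerate}
\end{lem}

\begin{proof}
For $n\geq3$, theta series are square-integrable by Weil's convergence criterion \cite{Wei}. If $n=2$ and $V$ is isotropic, the constant term of $\theta_\phi$ is $(g\phi)(0)$ in the Schr\"odinger model. The center acts on it by $\mu|_{\bA_E^1}$, which differs from $\chi$ at infinity. So $\theta_\phi^\chi$ is cuspidal.

The Rallis inner product formula (\cite{Li} for $n\geq3$, and \cite{GQT} for $n=2$) now says that, for factorizable $\phi$ and a large finite set $S$ of places,
\[
\|\theta_\phi^\chi\|^2=c\cdot\frac{L^S(\frac n2,\mu^n\check\chi^{-1})}{L^S(n,\mu_{E/F}^n)}\prod_{v\in S}\int_{E_v^1}\langle a\phi_v,\phi_v\rangle\chi_v(a)^{-1}\rd a
\]
with $c\neq0$. Both $L$-values are finite and nonzero, since $n\geq2$ and $\mu^n\check\chi^{-1}$ is unitary and nontrivial. At a nonsplit place, the local integral is a positive multiple of the squared norm of the $\chi_v$-component of $\phi_v$. At a split place, it is positive when $\phi_v$ is the characteristic function of a small neighborhood of a nonzero vector. So $\Theta(\mu,e,\chi)$, which is a quotient of $\omega_\infty(\mu,e)\otimes\omega(\mu,e,\chi)$, is nonzero whenever the latter is. With (W1), this proves (1).

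In (2), the central characters agree. By (W3) and Lemma \ref{le:arch}(1), $e/e'$ is a norm at every place other than $\tau$. By the product formula and Hasse's norm theorem, it is a global norm.
\end{proof}

\section{Congruence relation and Satake parameters}\label{s:3}

This section contains the arithmetic part of the proof. In Subsection \ref{ss:congruence}, we prove the congruence relation on $A_K$. In Subsection \ref{ss:purity}, we combine it with purity.

\subsection{The congruence relation on the Albanese variety}\label{ss:congruence}

Let $\pi$ be an irreducible constituent of $\rH$. For almost every prime $w$ of $E$, above $v$, let $\alpha_{w,1},\dots,\alpha_{w,n}$ be the Satake parameters of the unramified base change of $\pi_v$ to $\GL_n(E_w)$. For split $w$, these are simply the parameters of $\pi_v$ as a representation of $\GL(V_w)$.

\begin{proposition}\label{pr:congruence}
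For almost all split $w$, we have $\prod_{j=1}^n(\Fr_w-q_w^{(n-1)/2}\alpha_{w,j})=0$ on $W_\pi$.
\end{proposition}

\begin{proof}
Choose a small decomposable $K$ with $\pi^K\neq0$. Let $v$ and $p$ be the primes of $F$ and $\dQ$ below $w$, and put $q\coloneqq q_w$. We assume that $p$ is large; in particular, it is a uniformizer at $w$. Let $T_i$ be the Hecke operator that sends a lattice $\Lambda\subseteq V_w$ to the sum of its sublattices with quotient $\dF_q^i$. It acts on $\pi^K$ by $q^{i(n-i)/2}$ times the $i$-th elementary symmetric function of the $\alpha_{w,j}$. So it suffices to prove that
\begin{equation}\label{eq:congruence}
\sum_{i=0}^n(-1)^iq^{i(i-1)/2}\,\Fr^{n-i}\,T_i=0
\end{equation}
on the reduction of $A_K$ at $w$, where $\Fr$ is the $q$-th power Frobenius morphism.

\emph{Step 1: ordinary points.} For a CM type $\Phi\ni\tau'$, let $\cM_\Phi$ be the moduli scheme of \cite[Sections~3--5]{RSZ}, with bad primes inverted. It classifies pairs $(B_0,B)$ of polarized abelian schemes with $O_E$-action and level structure, whose Lie algebras have types $\Phi$ and $n\Phi-\tau'+\ol{\tau'}$. Over a number field, its generic fiber is a finite \'etale cover of $Y_K$. The covering map sends a complex point to the hermitian space $\Hom_E(\rH_1(B_0,\dQ),\rH_1(B,\dQ))\simeq V$, with its Hodge structure, lattice and level structure. After we invert finitely many more primes, $Y_K\subseteq X_K$ extends to an open subscheme $\cY$ of a smooth projective scheme $\cX$, every $\cM_\Phi$ is a finite \'etale cover of $\cY$, and $A_K$ extends to an abelian scheme together with its Albanese map.

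Identify $\dC$ with $\dC_p$ in such a way that $\tau'$ induces $w$. As $w\neq w^\tc$, we may choose $\Phi$ to contain every embedding that induces $w$. Then $B_0[(w^\tc)^\infty]$ is \'etale, and $\cG\coloneqq B[(w^\tc)^\infty]$ has dimension one and height $n$ over $O_{E,w^\tc}$. Call a point of $\cM_\Phi(\ol\dF_p)$ \emph{ordinary} if the \'etale part of $\cG$ has the largest possible height $n-1$. This is an open condition.

Each component of $Y_K(\dC)$ contains a point $[z,g]$ with $z$ defined over $E$; we fix one in advance, so that it is integral for large $p$. Above it, $B$ is isogenous to a product of $B_0^{n-1}$ and one more factor, and so has ordinary reduction. Hence the ordinary points map onto a dense open subset of $\cX_{\ol\dF_p}$.

\emph{Step 2: canonical lifts.} Take an ordinary point. Decompose $B[p^\infty]$ according to the primes of $E$, and split $\cG$ and its dual $B[w^\infty]$ further by $\cG=\cG^0\times\cG^{\text{\'et}}$. For each of the resulting factors, and also for $B_0$, the Hodge filtration is a sum of full $O_E$-eigenspaces of the Dieudonn\'e module modulo $p$. Lift it by the corresponding eigenspaces over the Witt ring of $\ol\dF_p$. The lifted filtration is isotropic and stable under all $O_E$-linear endomorphisms. By Grothendieck--Messing and Serre--Tate theory \cite{Mes}, we obtain a lift of our point to which all these endomorphisms extend. Let $x=[z,g]$ be its image in $Y_K(\dC)$.

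The splitting of the lifted $\cG$ decomposes $V_{w^\tc}$, and hence its dual $V_w$. We get $V_w=V^0\oplus V^1$, where the hyperplane $V^0$ is the annihilator of the line coming from $\cG^0$. The lattice of $x$ at $w$ is accordingly $\Lambda^0\oplus\Lambda^1$. For any lattice $\Lambda\subseteq V_w$, let $x_\Lambda$ be the point obtained from $x$ by changing $g_v$ so that the lattice at $w$ becomes $\Lambda$. It comes from a pair $(B_0,B_\Lambda)$ with $B_\Lambda$ isogenous to $B$, and thus has a reduction $\ol x_\Lambda\in\cY(\ol\dF_p)$. We claim that
\begin{itemize}
\item[(a)] $\ol x_\Lambda$ depends only on $\Lambda\cap V^0$ and on the image of $\Lambda$ in $V_w/V^0$;
\item[(b)] $\Fr(\ol x_{\Lambda'\oplus\Lambda^1})=\ol x_{\Lambda'\oplus p\Lambda^1}$ for every lattice $\Lambda'\subseteq V^0$.
\end{itemize}

For (a), take two lattices with the same intersection and the same image. The natural quasi-isogeny between their abelian varieties is then an isomorphism on the connected parts and on the \'etale quotients of the $w^\tc$-divisible groups. Over $\ol\dF_p$, the connected-\'etale sequence splits functorially. So the reduced quasi-isogeny is an isomorphism at $w^\tc$, and by duality at $w$. It is an isomorphism at all other primes, and it preserves polarizations and level structures. This gives (a).

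For (b), descend the ordinary point to a finite field, and divide the Frobenius endomorphism of $B$ by that of $B_0$, which lies in $E$. The lift of this quotient is a semisimple element $\gamma\in G(F)$ fixing $z$. It is an automorphism of $\cG^{\text{\'et}}$, and acts on $\cG^0$ through a non-unit of $O_{E,w^\tc}$. Therefore its eigenvalues on $V^0$ are units, and its eigenvalue $\lambda\in E_w$ on $V^1$ is not. As a representation of $\gamma$, the line $z$ is dual to the $\ol{\tau'}$-eigenspace of the Lie algebra of the lifted $B$, which is the Lie algebra of the lifted $\cG^0$. So $\gamma$ acts on $z$ by $\lambda$ too. Since $\lambda$ is a simple eigenvalue,
\[
z=V^1\otimes_{E_w}\dC_p.
\]
It follows that $z$ is a special point, for the torus of unitary elements of $E[\gamma]$. Its Hodge cocharacter has weight $-1$ on $z$ and is defined over the number field $E(\lambda)$, whose closure in $\dC_p$ is $E_w$. By the reciprocity law for canonical models, the lift of arithmetic Frobenius that corresponds to $p^{-1}\in E_w^\times$ sends $[z,g']$ to $[z,tg']$ for all $g'$. Here $t\in\GL(V_w)$ is $1$ on $V^0$ and $p$ on $V^1$. This gives (b).

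\emph{Step 3: counting.} Let $Z_i$ be the sum of the points $\ol x_{\Lambda'\oplus\Lambda^1}$ over all $\Lambda'\subseteq\Lambda^0$ with quotient $\dF_q^i$; thus $Z_{-1}=Z_n=0$. The lattices in $T_ix$ are of two kinds. Those projecting onto $p\Lambda^1$ meet $V^0$ in a sublattice of $\Lambda^0$ with quotient $\dF_q^{i-1}$, and each such sublattice arises once. Those projecting onto $\Lambda^1$ meet $V^0$ in a sublattice with quotient $\dF_q^i$, and each arises $q^i$ times. By (a) and (b),
\[
\ol{T_ix}=\Fr(Z_{i-1})+q^iZ_i.
\]
So the zero-cycle $\sum_i(-1)^iq^{i(i-1)/2}\Fr^{n-i}(\ol{T_ix})$ telescopes to zero.

Consequently, the left side of \eqref{eq:congruence} kills the Albanese image of $\ol x-\ol x'$, whenever $\ol x$ and $\ol x'$ come from ordinary points and lie in the same component. Sums of a bounded number of differences of points cover $A_K$, and by properness they cover its reduction. By Step 1, the images just considered therefore generate a Zariski dense subgroup. This proves \eqref{eq:congruence}.
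\end{proof}

\subsection{Consequences of purity}\label{ss:purity}

Let $\chi$ be the central character of $\pi$. It is a finite order character of $E^1\backslash(\bA_E^\infty)^1$.

\begin{definition}\label{de:type}
Let $\mu$ be a character of weight one. We say that $\pi$ has \emph{type $\mu$} if, for almost all split $w$, its Satake parameters are
\begin{equation}\label{eq:type}
\nu q_w^{(n-2)/2},\ \nu q_w^{(n-4)/2},\ \dots,\ \nu q_w^{-(n-2)/2},\quad\check\chi(w)\nu^{1-n}
\end{equation}
with $\nu=\mu(w)$.
\end{definition}

\begin{lem}\label{le:type}
If $\pi$ has types $\mu$ and $\mu'$, and $\mu_\tau=\mu'_\tau$, then $\mu=\mu'$. In particular, every type $\mu$ of $\pi$ satisfies $\mu\mu^\tc=1$.
\end{lem}

\begin{proof}
Compare the parameters of absolute value $q_w^{-(n-2)/2}$. For almost all split $w$, either $\mu'(w)=\mu(w)$, or $n=2$ and $\mu(w)\mu'(w)=\check\chi(w)$. Split primes have density one. By Chebotarev's theorem, $\Gamma_E$ is the union of the kernels of the algebraic characters $\mu'\mu^{-1}$ and $\mu\mu'\check\chi^{-1}$. The second character is nontrivial at $\tau$, and no group is the union of two proper subgroups. So $\mu=\mu'$.

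The parameters at $w^\tc$ are the inverses of those at $w$. Hence we may take $\mu'=(\mu^\tc)^{-1}$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{pr:galois}
Let $\pi$ be an irreducible constituent of $\rH$.
\begin{enumerate}
\item Every character of $\Gamma_E$ contained in $W_\pi$ has the form $\mu^\alg$, where $\mu$ has weight one and $\pi$ has type $\mu$.
\item If $n\geq3$, or if $n=2$ and $\pi$ is endoscopic, then $W_\pi$ contains a character.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a split $w$ outside a suitable finite set, and an eigenvalue $\nu q_w^{1/2}$ of $\Fr_w$ on $W_\pi$. Weil's theorem for $A_K$ gives $|\nu|=1$. By Proposition \ref{pr:congruence}, $\nu q_w^{-(n-2)/2}$ is a Satake parameter.

By Tadi\'c \cite{Tad}, the parameters of an irreducible unramified unitary representation of $\GL_n(E_w)$ form a union of strings
\[
\{\beta q_w^{(m-1)/2},\ \beta q_w^{(m-3)/2},\ \dots,\ \beta q_w^{-(m-1)/2}\},\qquad|\beta|=1,
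\]
and of pairs obtained by multiplying such a string by $q_w^{a}$ and $q_w^{-a}$, with $0<a<\frac12$. The exponents in such a pair are not in $\frac12\dZ$. So our parameter lies in an unshifted string, whose length satisfies $n-1\leq m\leq n$ and $m\equiv n-1\pmod2$. Thus $m=n-1$ and $\beta=\nu$. The central character determines the last parameter, and we obtain \eqref{eq:type}.

A character contained in $W_\pi$ is Hodge--Tate, with weights in $\{0,1\}$ \cite{Tat}. It is therefore an algebraic Hecke character \cite[Chapter~III]{Ser}, whose archimedean components are $x^{-a}\ol x^{-b}$ with $a,b\in\{0,1\}$. Purity gives $a+b=1$. So the character is $\mu^\alg$ with $\mu$ of weight one, and \eqref{eq:type} holds with $\nu=\mu(w)$. This proves (1).

If $n\geq3$, the list \eqref{eq:type} determines $\nu$. As Frobenius is semisimple on $\rH^1$ of an abelian variety, $\Fr_w$ is a scalar on $W_\pi$. By Chebotarev's theorem, so is every element of $\Gamma_E$.

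Let $n=2$, and suppose that $W_\pi$ contains an irreducible representation $\rho$ of dimension at least two. Put $\xi\coloneqq\check\chi|\;|_E^{-1}$. By Proposition \ref{pr:congruence} and Chebotarev's theorem, $\rho(\sigma)+\xi(\sigma)\rho(\sigma)^{-1}$ is a scalar for all $\sigma\in\Gamma_E$. An off-diagonal entry shows that $\rho$ and $\rho^\vee\otimes\xi$ share a nonzero matrix coefficient, so they are isomorphic. Since $\xi$ has Hodge--Tate weight $1$, both $0$ and $1$ are Hodge--Tate weights of $\rho$ for the embedding $E\subseteq\dC\simeq\ol\dQ_\ell$. The Hodge--Tate decomposition for $A_K$ commutes with Hecke operators. Hence $\pi$ occurs in both $\rH^{1,0}$ and $\rH^{0,1}$, and is not endoscopic.
\end{proof}

\section{Doubling integrals and the Albanese variety}\label{s:4}

In Subsection \ref{ss:doubling}, we show that a constituent of type $\mu$ consists of theta series. In Subsection \ref{ss:proof}, we deduce Theorem \ref{th:main}.

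\subsection{The doubling integral}\label{ss:doubling}

Let $\pi$ be an irreducible constituent of $\rH$ of type $\mu$, with central character $\chi$. Recall from Lemma \ref{le:type} that $\mu\mu^\tc=1$. For a large finite set $S$ of places, put
\[
L^S(s)\coloneqq\prod_{v\notin S}L_v(s),\qquad L_v(s)\coloneqq\prod_{w\mid v}\prod_{j=1}^n\bigl(1-\ol{\alpha_{w,j}}\,\mu(w)q_w^{-s}\bigr)^{-1}.
\]

\begin{lem}\label{le:pole}
The product $L^S(s)$ converges absolutely for $\RE s>\frac n2$, and $|L^S(\frac n2+\delta)|\gg\delta^{-1/2}$ as $\delta\to0^+$.
\end{lem}

\begin{proof}
By \eqref{eq:type}, the split factors at $\frac n2+\delta$ are those of
\[
\zeta_E(1+\delta)\,\zeta_E(2+\delta)\cdots\zeta_E(n-1+\delta)\cdot L(\tfrac n2+\delta,\mu^n\check\chi^{-1}).
\]
Since $L(\frac n2,\mu^n\check\chi^{-1})\neq0$ and the sum of $q_w^{-1}$ over nonsplit $w$ converges, their product is $\gg\delta^{-1}$ in absolute value.

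Let $v$ be inert, so that $q_w=q_v^2$. The spherical function of the unitary representation $\pi_v$ is bounded. Hence $(\log|\alpha_{w,j}|)_j$ lies in the convex hull of the Weyl conjugates of the corresponding vector for the trivial representation \cite[Section~4.7]{Mac}. By convexity, $\sum_j|\alpha_{w,j}|\leq\sum_{j=1}^nq_w^{(n+1)/2-j}$, and so
\[
\sum_j|\alpha_{w,j}|\,q_w^{-n/2-\delta}\leq q_v^{-1-2\delta}+O(q_v^{-3}).
\]
This gives the convergence. Inert primes have density $\frac12$ in $F$; more precisely, the sum of the right side over them is $\frac12\log\delta^{-1}+O(1)$. Since $|1-x|^{-1}\geq\exp(-|x|)$, the product of the inert factors is $\gg\delta^{1/2}$ in absolute value.
\end{proof}

Fix a good maximal compact subgroup $\mathbf K$ of $G^\square(\bA_F)$ containing $K_\infty\times K_\infty$. A \emph{standard section} is a family $f_s$ of right $\mathbf K$-finite functions on $G^\square(\bA_F)$, whose restriction to $\mathbf K$ is independent of $s$, such that
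\[
f_s(ph)=\mu(\Delta(p))\,|\Delta(p)|_E^{s+n/2}f_s(h),\qquad p\in P(\bA_F).
\]
Let $\cE(h,s)$ be the meromorphic continuation of $\sum_{\gamma\in P(F)\backslash G^\square(F)}f_s(\gamma h)$. Put $k_s(g)\coloneqq f_s(g,1)$ for $g\in G(\bA_F)$, and $s_0\coloneqq\frac{n-1}2$. We quote two results.
\begin{itemize}
\item[(E1)] The series $\cE(h,s)$ has at most a simple pole at $s_0$, and has none unless $\mu$ is conjugate symplectic \cite{Tan}. In that case, the residue is a finite sum of integrals, over $E^1\backslash\bA_E^1$, of theta series belonging to the representations $\omega^\square(\mu,e)$ with $e\in E^-$. This is the regularized Siegel--Weil formula of Kudla--Rallis \cite{KR}, due to Ichino \cite{Ich} for unitary groups; see also \cite{GQT}. By \eqref{eq:restriction}, the residue restricts on $G\times G$ to a finite sum of functions
\[
(x,y)\mapsto\mu(\det y)\int_{E^1\backslash\bA_E^1}\theta_\phi(ax)\ol{\theta_{\phi'}(ay)}\rd a.
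\]

\item[(E2)] If all data at $v$ are unramified and $f_{s,v}(1)=1$, then for $\RE s$ large, $k_{s,v}$ acts on the spherical vector of $\ol{\pi_v}$ by $L_v(s+\frac12)/b_v(s)$, where $b_v(s)\coloneqq\prod_{j=1}^nL(2s+j,\mu|_{F_v^\times}\cdot\mu_{E/F,v}^{n-j})$. See \cite{PSR} and \cite[Theorem~3.1]{Li}.
\end{itemize}

We identify $P\backslash G^\square$ with the variety of maximal isotropic subspaces of $V^\square$. The graphs of elements of $G$ form the \emph{open orbit} of $G\times G$, on which $G\times1$ acts simply transitively.

\begin{lem}\label{le:kernel}
Suppose that $f_s$ is factorizable, and is supported on the open orbit at some finite place. For $\varphi\in\cA$ and $y\in G(\bA_F)$, the integral
\[
Z(y,s)\coloneqq\mu(\det y)^{-1}\int_{[G]}\cE((x,y),s)\,\ol{\varphi(x)}\rd x
\]
converges locally uniformly, away from the poles of $\cE$, in an open right half-plane containing $s_0$. For $\RE s$ large, it equals $\int_{G(\bA_F)}k_s(g)\ol{\varphi(yg)}\rd g$.
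\end{lem}

\begin{proof}
On $G\times G$, the support condition kills all terms of the Eisenstein series outside the open orbit. So for $\RE s$ large,
\[
\cE((x,y),s)=\mu(\det y)\sum_{\gamma\in G(F)}k_s(y^{-1}\gamma x),
\]
and unfolding gives the last assertion. The convergence is clear if $[G]$ is compact or $\varphi$ is cuspidal.

In the remaining case, $F=\dQ$, $n\geq3$, and $V$ has Witt index one. Let $a_t\in G(\mathbb R)$ act by $t^{1/2}$ on a rational isotropic line $I$, by $t^{-1/2}$ on an opposite one, and trivially on their orthogonal complement. A Siegel set for $G$ lies in $\{a_t:t\geq1\}\cdot C$ with $C$ compact, and its measure in the variable $t$ is $O(t^{1-n})\rd t/t$.

Let $Q\subseteq G^\square$ be the stabilizer of $I\oplus0$. For $x\in a_tC$, the value $\cE((x,y),s)$ differs from its constant term along $Q$ by a rapidly decreasing function of $t$, locally uniformly in $s$ \cite[I.2 and IV.1]{MW}. That constant term has two parts, one for each orbit of $Q$ on $P\backslash G^\square$.

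The first part is the sum over the subspaces containing $I\oplus0$. Each of its terms is already invariant under the unipotent radical of $Q$. These subspaces are not graphs, so this part vanishes on $G\times G$. The second part transforms under $(a_t,1)$ by $t^{-s-n/2}\cdot t^n$. Here the first factor comes from $f_s$, and the second is the Jacobian of the unipotent integration, which runs over $\bA_E^{n-1}\times\bA_F$. Both statements persist under meromorphic continuation. Therefore
\[
\cE((x,y),s)=O(t^{n/2-\RE s}).
\]
This is square-integrable in $x$ when $\RE s>\frac12$. Since $s_0\geq1$ and $\varphi$ is square-integrable, we are done.
\end{proof}

\begin{proposition}\label{pr:theta}
If $\pi$ has type $\mu$, then $\mu$ is conjugate symplectic, and the $\pi$-isotypic subspace $\cA[\pi]$ equals $\Theta(\mu,e,\chi)$ for some $e\in E^-$. In particular, $\dim W_\pi=1$.
\end{proposition}

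\begin{proof}
By Lemma \ref{le:forms}, $\cA[\pi]\neq0$. Let $\cV\subseteq\cA[\pi]$ be any irreducible subrepresentation, and take $0\neq\varphi\in\cV$. Enlarge $S$ so that it contains a finite place and all data are unramified outside it. Write $R$ for right translation.

We choose a standard section as follows. Outside $S$, it is the normalized spherical section. At finite $v\in S$, it is supported on the open orbit, and $k_{s,v}$ is the normalized characteristic function of a small open compact subgroup fixing $\varphi$.

At infinity, only $G(F_\tau)$ is noncompact. Use its Cartan decomposition, with radial part $\mathrm{diag}(t^{1/2},1,\dots,1,t^{-1/2})$ for $t\geq1$. The Haar measure is $O(t^{n-1})\rd t/t$, and the Iwasawa decomposition in $G^\square$ gives
\[
|k_{s,\infty}(g)|\leq\sup_{\mathbf K_\infty}|f_{s,\infty}|\cdot\Bigl(\frac{(1+t)(1+t^{-1})}{4}\Bigr)^{-\RE s-n/2}.
\]
So $k_{s,\infty}$ is integrable for $\RE s>s_0-\frac12$, and $R(k_{s,\infty})\ol\varphi$ is holomorphic there. Since $k_{s,\infty}$ is left $K_\infty$-finite, this vector stays in a fixed finite-dimensional subspace of $\ol\cV$. Now take a compactly supported smooth function on $G(F_\infty)$ that does not kill $\ol\varphi$. It extends by zero to a smooth section at $s_0$. Approximate this section uniformly on $\mathbf K_\infty$ by $\mathbf K_\infty$-finite ones. By the last estimate, we obtain $f_{s,\infty}$ with $R(k_{s_0,\infty})\ol\varphi\neq0$. Choose a point $y$ at which this function is nonzero.

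By Lemma \ref{le:kernel}, (E2) and analytic continuation,
\[
Z(y,s)=\frac{L^S(s+\frac12)}{\prod_{v\notin S}b_v(s)}\cdot\bigl(R(k_{s,\infty})\ol\varphi\bigr)(y),\qquad\RE s>s_0.
\]
The denominator converges absolutely near $s_0$. By Lemma \ref{le:pole}, $Z(y,s)$ is unbounded as $s\to s_0^+$. So $\cE$ has a pole at $s_0$, and its residue pairs nontrivially with $\varphi$. By (E1), $\mu$ is conjugate symplectic, and $\int_{[G]}\theta_\phi\ol\varphi\neq0$ for some $e$ and $\phi$. As $\varphi$ has central character $\chi$, the space $\cV$ is not orthogonal to $\Theta(\mu,e,\chi)$.

By Lemma \ref{le:theta}, $\Theta(\mu,e,\chi)$ is irreducible, is therefore contained in $\cA[\pi]$, and does not depend on $\cV$. Thus its orthogonal complement in $\cA[\pi]$ contains no irreducible subrepresentation, and must be zero. Finally, $\dim W_\pi=1$ by Lemma \ref{le:forms} and Lemma \ref{le:arch}(2).
\end{proof}

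\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}

Let $\mu$ be conjugate symplectic of weight one. By the theory of complex multiplication, $\rH^1(A_\mu(\dC),\dC)$ is the sum of the distinct $\Aut(\dC)$-conjugates of $\mu^\alg$, each occurring once. The line $\dC\alpha$ on which $M_\mu$ acts through its inclusion in $\dC$ carries $\mu^\alg$ itself. It is holomorphic if $\tau'\in\Phi_\mu$, and antiholomorphic otherwise.

Faltings' theorem \cite{Fal} identifies $\Hom_E(A_K,A_\mu)\otimes\dC$ with $\Hom_{\Gamma_E}(\rH^1(A_\mu),\rH^1(A_K))$. So pulling back $\alpha$ gives isomorphisms
\begin{equation}\label{eq:faltings}
\Hom_E(A_K,A_\mu)_\dQ\otimes_{M_\mu}\dC\simeq\rH[\mu^\alg]^K,\qquad\Omega(\mu)\otimes_{M_\mu}\dC\simeq\rH[\mu^\alg],
\end{equation}
where $\rH[\mu^\alg]$ is the $\mu^\alg$-eigenspace of $\Gamma_E$. This proves (1). It also shows that
\begin{equation}\label{eq:hodge}
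\rH[\mu^\alg]\subseteq\rH^{1,0}\ \text{ if }\tau'\in\Phi_\mu,\qquad\rH[\mu^\alg]\subseteq\rH^{0,1}\ \text{ otherwise}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:main}, (2) and (3)]
These assertions do not involve $\tau'$, so we choose $\tau'\in\Phi_\mu$.

Let $\pi$ be an irreducible constituent of $\rH[\mu^\alg]$. It has type $\mu$ by Proposition \ref{pr:galois}(1). By Proposition \ref{pr:theta}, it occurs once in $\rH$, and $\cA[\pi]=\Theta(\mu,e,\chi)$ for some $e$. By \eqref{eq:hodge} and Lemma \ref{le:forms}, $\omega_\infty(\mu,e)$ contains $\fp^+$. Lemma \ref{le:arch} then gives $\IM\sigma(e)<0$ for all $\sigma\in\Phi_\mu$. Thus $\pi\simeq\omega(\mu,\varepsilon,\chi)$ with $\varepsilon$ admissible.

Conversely, let $\pi=\omega(\mu,\varepsilon,\chi)$ be nonzero, with $\varepsilon$ admissible. It occurs in $\rH^{1,0}$ by Lemmas \ref{le:forms}, \ref{le:arch} and \ref{le:theta}(1), and it has type $\mu$ by (W2). So $W_\pi$ is a line, by Proposition \ref{pr:theta}. By Proposition \ref{pr:galois}(1), $\Gamma_E$ acts on this line by $\mu'^{\,\alg}$ for some type $\mu'$ of $\pi$, and $\mu'$ is conjugate symplectic by Proposition \ref{pr:theta}. Applying \eqref{eq:hodge} to $\mu'$ gives $\tau'\in\Phi_{\mu'}$, that is, $\mu'_\tau=\mu_\tau$. Hence $\mu'=\mu$ by Lemma \ref{le:type}, and $\pi$ occurs in $\rH[\mu^\alg]$.

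Lemma \ref{le:theta}(2) gives (2), and the isomorphism \eqref{eq:main} now follows from \eqref{eq:faltings}. By Lemma \ref{le:rational}, an element $\sigma\in\Aut(\dC/M_\mu)$ carries the summand $\omega(\mu,\varepsilon,\chi)$ to a submodule isomorphic to $\omega(\mu,\varepsilon,\sigma\circ\chi)$. Together with (2), this gives (3).
\end{proof}

\begin{proof}[Proof of (4)]
Let $\rH_{\mathrm{ab}}$ be the sum of the one-dimensional $\Gamma_E$-submodules of $\rH$. Suppose that $W_\pi$ contains a character. By Propositions \ref{pr:galois}(1) and \ref{pr:theta}, this character is $\mu^\alg$ with $\mu$ conjugate symplectic of weight one, and $\dim W_\pi=1$. In particular, $\pi$ occurs in just one Hodge summand. Combining this with Proposition \ref{pr:galois}(2), we see that $\rH_{\mathrm{ab}}$ is all of $\rH$ if $n\geq3$, and is exactly the endoscopic part of $\rH$ if $n=2$.

By \eqref{eq:faltings} and \eqref{eq:main}, the multiplicity of $\mu^\alg$ in $\rH^K$ is
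\[
\dim_{M_\mu}\Hom_E(A_K,A_\mu)_\dQ=d(\mu,K).
\]
This number is constant on $\Aut(\dC)$-orbits, because conjugate characters give isogenous abelian varieties. Hence $\rH_{\mathrm{ab}}^K$ and $\rH^1(\prod_\mu A_\mu^{d(\mu,K)})$ are isomorphic $\Gamma_E$-modules. By Faltings' theorem, $\prod_\mu A_\mu^{d(\mu,K)}$ is isogenous over $E$ to a factor of $A_K$ whose first cohomology is $\rH_{\mathrm{ab}}^K$. That factor is $A_K$ for $n\geq3$, and $A_K^{\mathrm{end}}$ for $n=2$.
\end{proof}

\end{document}
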